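# The complete list of Hirota's higher bilinear difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all bilinear difference equations that follow from the 3-term Hirota equation imposed on a nowhere vanishing function of $N$ variables. Up to shifts they form a finite-dimensional space. We give a spanning set, written in terms of composite flows, and the exact dimension. The list contains the $N$-term equations and Sato's addition formulae, and for $N\ge5$ it is strictly larger. The same problem is solved for Miwa's 4-term (BKP) hierarchy. If the $\tau$-function may have zeros, we show that no set of equations of bounded degree implies all equations of the Hirota hierarchy.

## 1. Introduction

The bilinear difference equation (HBDE) discovered by R.Hirota in 1981 [1] is the simplest member of the discrete KP hierarchy. In the parametrization of T.Miwa [2] it reads

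$$(z_j-z_k)\tau_i\tau_{jk}+(z_k-z_i)\tau_j\tau_{ik}+(z_i-z_j)\tau_k\tau_{ij}=0. \tag{1.1}$$

Here $\tau$ is a function of $N\ge 3$ integer variables, a subscript denotes the unit shift of a variable, and the $z_i$ are distinct constants. The equation is imposed for all triples of variables.

Two families of higher equations are well known. One consists of the $N$-term equations of Ohta, Hirota, Tsujimoto and Imai [3],

$$\det\big(1,\ z_j,\ \ldots,\ z_j^{N-2},\ \tau_j\hat\tau_j\big)_{j=1,\ldots,N}=0, \tag{1.2}$$

where $\hat\tau_j$ is shifted in all variables except the $j$-th. The other, more general, consists of the addition formulae of M.Sato and Y.Sato [4].

In his survey [5], A.Zabrodin derived (1.2) from (1.1) for $N=4$ and conjectured that all higher equations known in the literature are consequences of the 3-term one. For non-vanishing $\tau$ this has since been established. Eq. (1.2) was derived for all $N$ by Willox and Hattori [6, Prop. A.1]. Shigyo [7] derived the addition formulae and their BKP analogues, extending a theorem of Takasaki and Takebe [8]; see also [9].

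All these works start from a given list of higher equations. In this paper we ask for *all* bilinear consequences of HBDE, and the known lists turn out to be incomplete. A complete list is obtained by taking $m+2$ disjoint composite flows of total length $2m$ and forming an alternating sum over the ways to divide them evenly between two $\tau$-functions. The addition formulae are the case when all these flows but one are elementary. Up to shifts, the number of independent equations is finite:

$$1,\ 10,\ 71,\ 448,\ \ldots\qquad\text{for } N=3,4,5,6,\ldots$$

To our knowledge, neither the classification nor the finiteness was known.

Several ingredients are borrowed. The determinants of Sect. 2 are the coordinates of Fock and Goncharov [10] on configurations of flags, and their relation to HBDE is standard (cf. [3], [5, Appendix]). Laplace expansion of a doubled matrix is the classical way to prove Plücker relations. Graph monomials come from the invariant theory of points on a line (see [11]). Danilov, Karzanov and Koshevoy [12] and Oki and Schwarcz [13] give criteria, in terms of matchings, for a proposed quadratic identity between minors to hold. Our problem is one of elimination. Only special minors are values of $\tau$, and we need all the identities that involve no others.

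The paper is organized as follows.

In Sect. 2 the hierarchy is written on the root lattice, and its consequences are identified with relations between determinants.

Sect. 3 contains the main result, Theorem 3.1, followed by examples.

Sect. 4 gives the corresponding list for Miwa's hierarchy.

In Sect. 5 we allow $\tau$ to vanish. Then the conjecture of [5] fails, and it cannot be repaired for all polynomial equations by adding equations of bounded degree.

## 2. The hierarchy on the root lattice

In this section we fix the notation and reduce the problem to linear algebra. The ground field is $\mathbf C$.

### 2.1 Equations and their types

Let $e_0,\ldots,e_N$ be the standard basis of $\mathbf Z^{N+1}$. Put $|x|=\sum_i x_i$ and $Q=\{x\in\mathbf Z^{N+1}:|x|=0\}$. A *solution* is a nowhere vanishing function on $Q$ such that

$$\tau(y+e_i+e_j)\tau(y+e_k+e_l)-\tau(y+e_i+e_k)\tau(y+e_j+e_l)+\tau(y+e_i+e_l)\tau(y+e_j+e_k)=0 \tag{2.1}$$

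for all $i<j<k<l$ and $|y|=-2$. Take $x_1,\ldots,x_N$ as independent variables. Multiplication of $\tau$ by

$$\prod_{1\le i<j\le N}(z_i-z_j)^{x_ix_j} \tag{2.2}$$

turns eqs. (1.1) into those of eqs. (2.1) that contain the label $0$. These imply the others (Remark 2.1).

An *equation of the hierarchy* is a polynomial in the values $\tau(x)$, $x\in Q$, that vanishes on all solutions. It is *bilinear* if it is homogeneous of degree 2. We do not assume that its coefficients are invariant under shifts.

The gauge transformations

$$\tau(x)\to\chi_0(x_0)\cdots\chi_N(x_N)\,\tau(x), \tag{2.3}$$

with arbitrary non-vanishing $\chi_i$, preserve solutions. Define the *weight* of a monomial $\tau(x^1)\cdots\tau(x^r)$ as the list of multisets $\{x_i^1,\ldots,x_i^r\}$, $i=0,\ldots,N$. Different weights give different characters of the group (2.3). Hence the terms of a fixed weight in an equation form an equation by themselves.

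For a product $\tau(x)\tau(y)$ the weight amounts to the *type* $(a,d)$, where

$$a_i=\min(x_i,y_i),\qquad d_i=|x_i-y_i|.$$

It suffices to treat one type at a time. Since $\tau(x)^2\ne0$, we assume $d\neq0$. We write

$$I=\{i: d_i>0\},\qquad n=|I|,\qquad |d|=2m,$$

so that $|a|=-m$ and $n\le 2m$.

### 2.2 The determinant representation

Let $\Delta_k=\{x\in\mathbf Z_{\ge0}^{N+1}:|x|=k\}$. Given vectors $w_{i,p}\in\mathbf C^k$ with $0\le i\le N$ and $1\le p\le k$, put

$$W(x)=\det\big(w_{0,1},\ldots,w_{0,x_0},\ \ldots,\ w_{N,1},\ldots,w_{N,x_N}\big),\qquad x\in\Delta_k .$$

This function obeys (2.1) on $\Delta_k$. Indeed, move the two added columns of each determinant to the end. All three terms acquire the same sign, and (2.1) becomes the 3-term Plücker relation.

**Proposition 2.1.** *Let $|a|=-k$. A polynomial $R$ in the values $\tau(a+x)$, $x\in\Delta_k$, is an equation of the hierarchy if and only if it vanishes identically after the substitution $\tau(a+x)=W(x)$.*

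*Proof.* For sufficiency, we show that every solution has the form $W$ on $a+\Delta_k$. Let $f_1,\ldots,f_k$ be the standard basis of $\mathbf C^k$. Put

$$w_{0,p}=\alpha_pf_p,\qquad w_{1,p}=f_{k+1-p}\ \ (p<k),\qquad w_{1,k}=\beta f_1 .$$

The non-zero constants $\alpha_p,\beta$ can be chosen so that $W$ takes the required values at the points $se_0+te_1$.

For $i\ge2$ and $p\ge1$, the value $W(se_0+te_1+pe_i)$ is a non-zero constant times the minor of $(w_{i,1},\ldots,w_{i,p})$ in the rows $s+1,\ldots,s+p$. The entry in row $s+p$ of $w_{i,p}$ enters this minor with a cofactor which is the analogous minor for $p-1$. Choose these entries in the order of increasing $p$ and then of increasing $s$. The cofactors are non-zero because $\tau$ does not vanish, so all required values are attained.

Any other point $x\in\Delta_k$ has $x_i,x_j>0$ for some $2\le i<j$. Eq. (2.1) with the labels $0,1,i,j$ expresses the value at $x$ through values at points with smaller $x_2+\cdots+x_N$. By induction, $\tau(a+x)=W(x)$ everywhere on $\Delta_k$.

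Conversely, let $R$ be an equation. The Nullstellensatz holds over $\mathbf C$ for countably many variables [14]. Therefore some power of $R$, multiplied by a monomial, is a finite polynomial combination of the left hand sides of (2.1).

For large $t$, all points in this combination lie in $a-2t\mathbf 1+\Delta_{k'}$, where $\mathbf 1=(1,\ldots,1)$ and $k'=k+2t(N+1)$. The generic determinants $W'$ of size $k'$ are non-zero polynomials satisfying (2.1). So $R$ vanishes identically on them.

Now specialize in $\mathbf C^{k'}=\mathbf C^k\oplus\mathbf C^{2t(N+1)}$. Start each of the $N+1$ families with its own $2t$ basis vectors of the second summand, and continue it with the $w_{i,p}$. Then $W'(x+2t\mathbf 1)=W(x)$, so $R$ vanishes on $W$. ∎

**Remark 2.1.** The first half of the proof uses only the labels $0,1,i,j$. Hence all equations of the hierarchy follow from (1.1) for the triples containing one fixed reference flow.

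## 3. Higher bilinear equations

Products of a given type are labeled by vertices of a cube. We first study two spaces of functions on this cube. One will supply the coefficients of the equations, and the other is spanned by products of determinants. The main theorem expresses the fact that they are orthogonal complements.

### 3.1 Composite flows

Fix $d$. For $\epsilon\in\{\pm1\}^I$ and $S\subset I$ put

$$x_\epsilon=\sum_{i:\,\epsilon_i=1}d_ie_i,\qquad \epsilon_S=\prod_{i\in S}\epsilon_i .$$

The monomials $\epsilon_S$ form an orthogonal basis of functions on the cube for the bilinear form $\sum_\epsilon F(\epsilon)G(\epsilon)$. The *degree* of a function refers to this basis. A function has *parity* $m$ if $F(-\epsilon)=(-1)^mF(\epsilon)$. Let

$$H=\operatorname{span}\{\epsilon_S:\ |S|>m,\ |S|\equiv m \bmod 2\}.$$

A function of parity $m$ is orthogonal to $H$ if and only if its degree is at most $m$.

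Let $\pi$ be a partition of $I$ into $m+2$ non-empty blocks. It gives a *decomposition*

$$d=v_1+\cdots+v_{m+2}$$

into non-zero vectors with disjoint supports. Following [5], we regard the simultaneous shift by $v_j$ as a composite flow.

Define $h_\pi(\epsilon)$ to be zero unless $\epsilon$ is constant on each block. If it is constant on each block, let $h_\pi(\epsilon)$ be the product of these $m+2$ constants.

**Proposition 3.1.** *The functions $h_\pi$ span $H$.*

*Proof.* Put $q=n-m-2$. If $q<0$, there are no partitions and $H=0$. Let $q\ge0$, and note that $n\le 2m$ gives $n\ge2q+4$.

Multiplication by $\epsilon_I$ maps $H$ onto the span $H'$ of the $\epsilon_T$ with $|T|\le q$ and $|T|\equiv q \bmod 2$. A forest on the vertex set $I$ with $q$ edges has $m+2$ components. If $\pi$ is the partition into components, then

$$\prod_{\text{edges } ij}(\epsilon_i+\epsilon_j)=2^q\,\epsilon_Ih_\pi .$$

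These products lie in $H'$. Let $V$ be their span. We prove that $\epsilon_T\in V$ for $|T|=q-2s$ by induction on $s\ge0$.

Choose a path on a set $B$ of $2s+1$ vertices outside $T$. The product $f$ of the factors $\epsilon_i+\epsilon_j$ over its edges equals $\sum\epsilon_S$, where $S$ runs over the even subsets of $B$. By the induction hypothesis, $\epsilon_Tf-\epsilon_T\in V$.

In $\epsilon_Tf$, replace the factors $\epsilon_t$, $t\in T$, one at a time by

$$\epsilon_t=\tfrac12\big[(\epsilon_t+\epsilon_\alpha)+(\epsilon_t+\epsilon_\beta)-(\epsilon_\alpha+\epsilon_\beta)\big].$$

Here $\alpha,\beta$ are two vertices that do not occur in the current term. They exist because at most $2q+2$ vertices are needed at any step. Each resulting term corresponds to the path together with $|T|$ disjoint edges, which is a forest with $q$ edges. Hence $\epsilon_Tf\in V$, and so $\epsilon_T\in V$. ∎

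### 3.2 Graph monomials

Put

$$Z(d)=\Big\{\epsilon:\ \sum_i d_i\epsilon_i=0\Big\}.$$

Let $E(d)$ be the space of functions of parity $m$ on the cube that vanish outside $Z(d)$. Its dimension is $|Z(d)|/2$. Let $U(d)\subset E(d)$ consist of the functions of degree at most $m$.

By a *graph of degree $d$* we mean a graph $\Gamma$ on $I$ in which the vertex $i$ has degree $d_i$. Multiple edges are allowed, but loops are not. Orient its $m$ edges arbitrarily and put

$$F_\Gamma=\prod_{\text{edges } ij}(\epsilon_i-\epsilon_j).$$

If $F_\Gamma(\epsilon)\neq0$, every edge joins opposite signs, and so $\epsilon\in Z(d)$. Therefore $F_\Gamma\in U(d)$.

**Proposition 3.2.** *The space $U(d)$ is spanned by the $F_\Gamma$. Its codimension $c(d)$ in $E(d)$ equals $\binom{n-1}{m+1}$.*

*Proof.* We use induction on $n$.

Suppose first that $n\le m+1$, and fix $\epsilon\in Z(d)$. There are graphs of degree $d$ all of whose edges join opposite signs, since each sign has total degree $m$. Choose one with the fewest components.

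If it is disconnected, it contains a cycle, because it has $m\ge n-1$ edges. Take an edge $ij$ of the cycle and an edge $i'j'$ of another component, with $\epsilon_i=\epsilon_{i'}=1$. Replacing them by $ij'$ and $i'j$ merges the two components, which is a contradiction.

So the graph is connected, and its monomial is non-zero only at $\pm\epsilon$. Hence the $F_\Gamma$ span $E(d)$, and $c(d)=0$ as claimed.

Now let $n\ge m+2$. Then $m\ge2$ and $|d|<2n$, so $d_j=1$ for some $j$. Choose $i\ne j$ with $d_i$ maximal. Let $d'$ be obtained from $d$ by deleting $d_j$ and replacing $d_i$ by $d_i+1$.

Restriction to $\epsilon_j=\epsilon_i$ maps $U(d)$ to $U(d')$. Given a graph of degree $d'$, detach one edge from $i$ and attach it to $j$. This gives a graph of degree $d$ whose monomial restricts to the original one. By induction, the restriction is already surjective on the span of the $F_\Gamma$.

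It remains to find its kernel. Write

$$F=F_0+\epsilon_iF_1+\epsilon_jF_2+\epsilon_i\epsilon_jF_3,$$

with coefficients independent of $\epsilon_i,\epsilon_j$. If $F\in U(d)$ is in the kernel, then $F_0=-F_3$ and $F_2=-F_1$. Thus

$$F=(\epsilon_i-\epsilon_j)\,G,\qquad G=F_1-\epsilon_iF_3 .$$

The function $G$ has parity $m-1$ and degree at most $m-1$. Setting $\epsilon_j=-\epsilon_i$, we see that $G$ vanishes unless

$$(d_i-1)\epsilon_i+\sum_{l\ne i,j}d_l\epsilon_l=0 .$$

Conversely, every such $G$ gives an element of the kernel. There are two cases.

(i) $d_i\ge2$. Let $d''$ be obtained from $d$ by deleting $d_j$ and replacing $d_i$ by $d_i-1$. The kernel is $(\epsilon_i-\epsilon_j)U(d'')$. By induction it is spanned by monomials of graphs containing the edge $ij$. Since $|Z(d)|=|Z(d')|+|Z(d'')|$, we get

$$c(d)=c(d')+c(d'')=\binom{n-2}{m+1}+\binom{n-2}{m}=\binom{n-1}{m+1}.$$

(ii) All entries of $d$ equal 1, so that $n=2m$. Let $d''$ be obtained by deleting $d_i$ and $d_j$. Both $F_1$ and $F_3$ vanish outside $Z(d'')$, and $\deg F_3\le m-2$.

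We claim that $F_3=0$. Take a point of $Z(d'')$ and let its $m-1$ positive coordinates vary. This face of the cube meets $Z(d'')$ only at the chosen point. A function on an $(m-1)$-dimensional cube with exactly one non-zero value has degree $m-1$, so $F_3$ vanishes at that point.

The kernel is therefore again $(\epsilon_i-\epsilon_j)U(d'')$, and it is spanned by graph monomials. Now $|Z(d)|=|Z(d')|+2|Z(d'')|$, and hence

$$c(d)=c(d')+c(d'')+\tfrac12|Z(d'')|=\binom{2m-2}{m+1}+\binom{2m-3}{m}+\binom{2m-3}{m-1}=\binom{2m-1}{m+1}.$$

This completes the induction. ∎

### 3.3 The complete list

For $x,y\in\mathbf Z^{N+1}$ put

$$\sigma(x,y)=(-1)^{\sum_{i>j}x_iy_j}.$$

Given a decomposition of $d$ and a subset $J\subset\{1,\ldots,m+2\}$, write $v_J=\sum_{j\in J}v_j$, and let $\bar J$ be the complement of $J$.

**Theorem 3.1.** *Every solution of HBDE satisfies*

$$\sum_{J:\ |v_J|=m}(-1)^{|J|}\,\sigma(v_J,v_{\bar J})\ \tau(a+v_J)\,\tau(a+v_{\bar J})=0 \tag{3.1}$$

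*whenever $v_1,\ldots,v_{m+2}\in\mathbf Z_{\ge0}^{N+1}$ are non-zero vectors with disjoint supports, $\sum_j|v_j|=2m$ and $|a|=-m$. Every bilinear equation of the hierarchy is a linear combination of the equations (3.1). The space of equations of type $(a,d)$ has dimension*

$$\binom{n-1}{m+1}.$$

*Proof.* The products of type $(a,d)$ are $\tau(a+x_\epsilon)\tau(a+x_{-\epsilon})$ with $\epsilon\in Z(d)$. For such $\epsilon$ we have $\sigma(x_{-\epsilon},x_\epsilon)=(-1)^m\sigma(x_\epsilon,x_{-\epsilon})$. So a quadratic form of this type can be written uniquely as

$$\sum_{\epsilon\in Z(d)}h(\epsilon)\,\sigma(x_\epsilon,x_{-\epsilon})\,\tau(a+x_\epsilon)\tau(a+x_{-\epsilon}),\qquad h\in E(d). \tag{3.2}$$

Take vectors $w_{i,p}\in\mathbf C^m$. Let $\Phi(\epsilon)$ be the $2m\times2m$ determinant with the columns

$$\begin{pmatrix}\frac12(1+\epsilon_i)\,w_{i,p}\\[2pt] \frac12(1-\epsilon_i)\,w_{i,p}\end{pmatrix},\qquad i\in I,\quad 1\le p\le d_i,$$

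in lexicographic order. By the Laplace expansion, $\Phi$ vanishes outside $Z(d)$, while on $Z(d)$

$$\Phi(\epsilon)=\sigma(x_\epsilon,x_{-\epsilon})\,W(x_\epsilon)W(x_{-\epsilon}).$$

By Proposition 2.1, the form (3.2) is an equation if and only if $h$ is orthogonal to all functions $\Phi$.

Row operations bring the columns to the form $(w_{i,p},\,-\frac12\epsilon_iw_{i,p})$. Only $m$ rows now depend on $\epsilon$, so $\Phi$ is given by a homogeneous polynomial of degree $m$. Thus $\Phi\in U(d)$.

Given a graph $\Gamma$ of degree $d$, label a basis of $\mathbf C^m$ by its edges. Let $w_{i,p}$ be the basis vector of the $p$-th edge at the vertex $i$. The determinant then splits into $2\times2$ blocks, and $\Phi=\pm2^{-m}F_\Gamma$. By Proposition 3.2, the functions $\Phi$ span $U(d)$.

The equations of type $(a,d)$ therefore form the orthogonal complement of $U(d)$ in $E(d)$, whose dimension is $\binom{n-1}{m+1}$.

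An element of $E(d)$ lies in $U(d)$ exactly when it is orthogonal to $H$. So this complement consists of the restrictions to $Z(d)$ of functions from $H$. By Proposition 3.1 it is spanned by the restrictions of the $h_\pi$. For $h=h_\pi$, the form (3.2) is $(-1)^m$ times the left hand side of (3.1). ∎

Equations exist only if $m+2\le n\le N+1$, which leaves finitely many $d$. For given $n$ and $m$ there are $\binom{N+1}{n}\binom{2m-1}{n-1}$ vectors $d$, and all choices of $a$ differ by shifts. We obtain the following count.

**Corollary 3.1.** *Up to shifts, the number of linearly independent bilinear equations in $N$ variables is*

$$\sum_{n=4}^{N+1}\binom{N+1}{n}\sum_{n/2\le m\le n-2}\binom{2m-1}{n-1}\binom{n-1}{m+1}.$$

### 3.4 Examples

The subsets $J$ and $\bar J$ give equal terms in (3.1). Below we keep one term from each pair.

*Example 1.* Let $v_1,\ldots,v_{m+1}$ be unit vectors, so that $|v_{m+2}|=m-1$. Then (3.1) is Sato's addition formula, in which $m-1$ of the parameters are allowed to coincide. For the flows $e_1,\ldots,e_N,(N-2)e_0$ we get

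$$\sum_{j=1}^N(-1)^{j-1}\,\tau\big(a+(N-2)e_0+e_j\big)\,\tau\Big(a+\sum_{1\le l\le N,\ l\ne j}e_l\Big)=0 .$$

After the factor (2.2) is restored, this is (1.2). It is the only equation of its type.

*Example 2.* The flows $2e_0,2e_1,e_2,e_3,e_4,e_5$ give a 7-term equation in five variables:

$$\tau(a+2e_0+2e_1)\,\tau(a+e_2+e_3+e_4+e_5)=\sum_{2\le i<j\le5}(-1)^{i+j+1}\,\tau(a+2e_0+e_i+e_j)\,\tau(a+2e_1+e_k+e_l).$$

Here $\{k,l\}$ is the complement of $\{i,j\}$ in $\{2,3,4,5\}$. In the determinant representation, this is the Laplace expansion of a $4\times4$ determinant.

*Example 3.* The flows $2e_0,2e_1,2e_2,e_3,e_4,e_5,e_6$ give a 12-term equation in six variables:

$$\sum_{\alpha=0}^2\sum_{l=3}^6(-1)^l\,\tau\big(a+2(e_0+e_1+e_2-e_\alpha)+e_l\big)\,\tau\big(a+2e_\alpha+e_3+e_4+e_5+e_6-e_l\big)=0 .$$

**Remark 3.1.** Let $n\ge m+2$. The number of unit entries of $d$ is then at least $4+\sum_{d_i\ge2}(d_i-2)$, which exceeds $\max d_i$. Assign signs to the entries $d_i\ge2$ one by one, each time choosing the side with the smaller sum. The final imbalance is at most $\max d_i$, and the unit entries can cancel it. Thus $Z(d)$ is non-empty. If at least two entries exceed 1, two of them receive opposite signs.

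A monomial $h=\epsilon_S\in H$ gives an equation containing *every* product of its type. In the equations of Example 1, by contrast, all shifts with $d_i\ge2$ always occur in the same factor. So every type with $n\ge m+2$ and at least two entries $d_i\ge2$ has equations outside the span of the addition formulae. Such types exist for all $N\ge5$.

## 4. Miwa's hierarchy

The same composite flows describe the discrete BKP hierarchy, with Pfaffians in place of determinants. In this section a solution is a nowhere vanishing function on $\mathbf Z^N$ that obeys Miwa's equation [2] in the canonical form

$$\tau\,\tau_{ijk}-\tau_i\tau_{jk}+\tau_j\tau_{ik}-\tau_k\tau_{ij}=0,\qquad 1\le i<j<k\le N. \tag{4.1}$$

Equations and types are defined as in Sect. 2.1. Now $a\in\mathbf Z^N$ is arbitrary and $|d|$ may be odd.

### 4.1 The Pfaffian representation

Order the pairs $(i,p)$, $p\ge1$, lexicographically. Let $A$ be a skew-symmetric matrix and $b$ a vector indexed by these pairs. For $x\in\mathbf Z_{\ge0}^N$, let $\mathrm{Pf}(x)$ be the Pfaffian of the submatrix of $A$ on the indices with $p\le x_i$. If $|x|$ is odd, the submatrix is first bordered by $b$ as its initial row.

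We use two classical identities (see [15]), in which brackets denote Pfaffians and $X$ is a list of indices:

$$[X][X1234]-[X12][X34]+[X13][X24]-[X14][X23]=0\qquad(|X|\text{ even}),$$

$$[X1][X234]-[X2][X134]+[X3][X124]-[X4][X123]=0\qquad(|X|\text{ odd}).$$

Take the border as the index 1. Reordering the indices gives the same sign in all four terms, so $\mathrm{Pf}(x)$ satisfies (4.1).

**Proposition 4.1.** *A homogeneous polynomial in the values $\tau(a+x)$, $x\ge0$, is an equation of Miwa's hierarchy if and only if it vanishes identically for $\tau(a+x)=\mathrm{Pf}(x)$.*

*Proof.* Normalize a solution by $\tau(a)=1$. We match its values successively.

On the $i$-th axis, for odd $p$ the entry $b_{(i,p)}$ enters $\mathrm{Pf}(pe_i)$ with the coefficient $\pm\mathrm{Pf}((p-1)e_i)$. For even $p$ the entry $A_{(i,p-1),(i,p)}$ enters it with the coefficient $\mathrm{Pf}((p-2)e_i)$. Set the other entries of $A$ within the $i$-th family to zero.

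For $i<j$, the entry $A_{(i,p),(j,q)}$ enters $\mathrm{Pf}(pe_i+qe_j)$ with the coefficient $\pm\mathrm{Pf}((p-1)e_i+(q-1)e_j)$.

Proceed first along the axes and then in the order of increasing $p+q$. All coefficients are non-zero, and no step affects the earlier values. Thus $\tau(a+x)=\mathrm{Pf}(x)$ whenever $x$ has at most two non-zero coordinates. Eq. (4.1) extends this to all $x\ge0$ by induction on $|x|$.

The converse follows from the Nullstellensatz as in Proposition 2.1. For the specialization, start each family with $t$ consecutive pairs of new indices. Put the entry 1 on each such pair and make all other new entries zero. Then $\mathrm{Pf}'(x+2t\mathbf 1)=\mathrm{Pf}(x)$. ∎

### 4.2 The complete list

Put $m=\lceil|d|/2\rceil$, and let $n$ be the number of non-zero entries of $d$.

- If $|d|$ is even, set $\tilde d=d$ and let $\eta\in\{0,1\}$.
- If $|d|$ is odd, set $\tilde d=d+e_0$ and $\eta=0$. The auxiliary direction $e_0$ counts in lengths and signs, but it is dropped from the arguments of $\tau$.

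**Theorem 4.1.** *The space of equations of type $(a,d)$ of Miwa's hierarchy is spanned by*

$$\sum_{J:\ |v_J|\equiv\eta \bmod 2}(-1)^{|J|+\lfloor|v_{\bar J}|/2\rfloor}\,\sigma(v_J,v_{\bar J})\ \tau(a+v_J)\,\tau(a+v_{\bar J})=0, \tag{4.2}$$

*where $\tilde d=v_1+\cdots+v_{m+2}$ runs over all decompositions. Its dimension is*

$$2\sum_{j\ge1}\binom n{m+2j}\quad\text{for even } |d|,\qquad\qquad \sum_{j\ge1}\binom n{m+j}\quad\text{for odd } |d| .$$

*Proof.* First let $|d|=2m$. Let $\mu,\nu$ run over the $2m$ indices $(i,p)$ with $p\le d_i$, and put $\epsilon_{(i,p)}=\epsilon_i$. Consider

$$\Psi(\epsilon)=\mathrm{Pf}\Big(\tfrac12(\epsilon_\mu+\epsilon_\nu)A_{\mu\nu}+\tfrac12(\epsilon_\mu-\epsilon_\nu)\,b_\mu b_\nu\Big).$$

At a vertex of the cube this matrix represents the 2-form $\omega_+-\omega_-+b_+\wedge b_-$. Here $\omega_\pm$ and $b_\pm$ are the parts of $A$ and $b$ on the indices with $\epsilon_\mu=\pm1$.

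In the $m$-th exterior power of this form, the term $b_+\wedge b_-$ does not contribute if $|x_\epsilon|$ is even. It occurs exactly once if $|x_\epsilon|$ is odd. In both cases

$$\Psi(\epsilon)=s(\epsilon)\,\mathrm{Pf}(x_\epsilon)\,\mathrm{Pf}(x_{-\epsilon}),\qquad s(\epsilon)=(-1)^{\lfloor|x_{-\epsilon}|/2\rfloor}\sigma(x_\epsilon,x_{-\epsilon}).$$

The sign $s$ has parity $m$. So a quadratic form of type $(a,d)$ can be written uniquely as

$$\sum_\epsilon h(\epsilon)s(\epsilon)\,\tau(a+x_\epsilon)\tau(a+x_{-\epsilon})$$

with $h$ of parity $m$. By Proposition 4.1, it is an equation if and only if $h$ is orthogonal to all $\Psi$.

For a moment, treat the $2m$ variables $\epsilon_\mu$ as independent. Then $\Psi$ is a multilinear form of degree $m$, and we claim that the $\Psi$ span all such forms. (This is an elementary version of Cartan's description of the square of a pure spinor [16].)

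If $b=0$ and $A$ is the matrix of a perfect matching, $\Psi$ is proportional to $\prod(\epsilon_\mu+\epsilon_\nu)$ over its pairs. If one pair is removed from $A$ and $b$ is its indicator, the corresponding factor becomes $\epsilon_\mu-\epsilon_\nu$. The identity

$$(\epsilon_1-\epsilon_2)(\epsilon_3-\epsilon_4)=(\epsilon_1+\epsilon_4)(\epsilon_2+\epsilon_3)-(\epsilon_1+\epsilon_3)(\epsilon_2+\epsilon_4)$$

then puts all products $\prod(\epsilon_\mu\pm\epsilon_\nu)$ in the span. Summing over the signs gives any multilinear monomial of degree $m$, which proves the claim.

Now identify the variables within each family. We obtain exactly those $\epsilon_S$ for which there are integers $0\le k_i\le d_i$ with $\sum k_i=m$, such that $k_i$ is odd precisely for $i\in S$. Put $O=\{i:d_i\text{ is odd}\}$, and let $\triangle$ denote the symmetric difference. For a given $S$, the sum $\sum k_i$ ranges from $|S|$ to $2m-|S\triangle O|$ in steps of 2. So the conditions on $S$ are

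$$|S|\equiv m \bmod 2,\qquad |S|\le m,\qquad |S\triangle O|\le m .$$

Since $|O|$ is even, the orthogonal complement among functions of parity $m$ is $H+\epsilon_OH$. This sum is direct, because

$$|S|+|S\triangle O|=|O|+2|S\setminus O|\le2m .$$

It therefore equals $(1+\epsilon_O)H\oplus(1-\epsilon_O)H$, and each summand has dimension $\dim H=\sum_{j\ge1}\binom n{m+2j}$. As $\epsilon_O=(-1)^{|x_\epsilon|}$, Proposition 3.1 shows that the two summands are spanned by (4.2) with $\eta=0$ and $\eta=1$, respectively.

Finally, let $|d|$ be odd. Regard the border $b$ as the row of an additional index in the direction $e_0$. The products $\mathrm{Pf}(x)\mathrm{Pf}(y)$ for $d$ then become exactly the products for $\tilde d$ with $|x|$ and $|y|$ even. Their relations form the summand $(1+\epsilon_O)H$ for $\tilde d$. Its dimension is

$$\sum_{j\ge1}\binom{n+1}{m+2j}=\sum_{j\ge1}\binom n{m+j}.$$

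This completes the proof. ∎

For the flows $e_0,e_i,e_j,e_k$, eq. (4.2) is (4.1) itself. Here too, only finitely many $d$ carry equations.

## 5. Functions with zeros

We return to the lattice $Q$. The proof of Proposition 2.1 involves division by values of $\tau$. In this section we show that the non-vanishing assumption is essential.

**Proposition 5.1.** *For each type $(a,d)$ with $n\ge m+2$, there is a function on $Q$ that violates an equation of this type and satisfies the bilinear equations of all other types.*

*Proof.* Choose $\epsilon\in Z(d)$ by Remark 3.1. Let $\tau=1$ at the two points $a+x_{\pm\epsilon}$, and $\tau=0$ elsewhere. Apart from squares, which occur in no bilinear equation, there is only one non-zero product. It has type $(a,d)$, and it occurs in the equation (3.2) with $h=\epsilon_S\in H$. ∎

In particular, if zeros are allowed, eq. (1.1) does not imply (1.2) for any $N\ge4$, and no type can be dropped from the list. One might hope that the whole list implies the remaining polynomial equations. This is false, and it stays false when equations of any bounded degree are added.

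**Theorem 5.1.** *For every $N\ge3$ and $r\ge2$, there is a function on $Q$ that satisfies all equations of the hierarchy of degree at most $r$, but does not satisfy all equations of the hierarchy.*

*Proof.* Put $g=(r!)^{N+1}$. Call a polynomial *coarse* if it involves only values at points of $gQ$. Any finite subset of $gQ$ lies in $a+g\Delta_k$ for large $t$, where $a=-gt\mathbf 1$ and $k=t(N+1)$. The proof has three steps.

1) *Deleting all non-coarse monomials from an equation leaves an equation.* Indeed, whether a monomial is coarse depends only on its weight.

2) *There is a non-zero coarse equation.* The determinants $W(gx)$ of size $gk$, with $x\in\Delta_k$, are $\binom{k+N}{N}>k^3/6$ polynomials in $(N+1)g^2k^2$ variables. For large $k$ they are algebraically dependent, and Proposition 2.1 applies.

3) *There is no non-zero coarse equation of degree at most $r$.* Suppose that $\sum_{l=1}^Lc_lM_l$ is one, with distinct monomials $M_l$ of the same weight and $c_1\ne0$. There are at most $(r!)^{N+1}$ monomials of a given weight, so $L\le g$.

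Take $g$ independent systems of vectors $w^{(1)},\ldots,w^{(g)}$ in $\mathbf C^k$. In the direct sum of $g$ copies of $\mathbf C^k$, put $w_{i,(p-1)g+s}=w^{(s)}_{i,p}$, placed in the $s$-th copy. Then

$$W(gx)=\pm\prod_{s=1}^g W^{(s)}(x),$$

with a sign depending only on $x$. Proposition 2.1 gives

$$\sum_{l=1}^L\pm\, c_l\prod_{s=1}^gP_l\big(w^{(s)}\big)=0, \tag{5.1}$$

where $P_l$ is obtained from $M_l$ by the substitution $\tau(a+gx)=W(x)$ with determinants of size $k$.

The $W(x)$ are generic determinants in different sets of variables. Hence they are irreducible and pairwise non-proportional. By unique factorization, the $P_l$ are pairwise non-proportional too.

For each $s=2,\ldots,L$, apply to (5.1), in the variables $w^{(s)}$, a linear functional that kills $P_s$ but not $P_1$. Only the first term survives, so $c_1=0$. This is a contradiction.

Now choose $\tau$ supported on $gQ$ so that it violates the equation from step 2. By steps 1 and 3, every monomial in an equation of degree at most $r$ contains a point outside $gQ$. All such equations therefore hold for $\tau$. ∎

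**Remark 5.1.** For $r=2$ one can take $g=2$. If all $d_i$ are even, then $n\le m$, so by Theorem 3.1 *every* function supported on $2Q$ satisfies all bilinear equations. By step 2, some of these functions are not pointwise limits of solutions.
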